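\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[The epiperimetric inequality for odd frequencies]
{A short proof of the epiperimetric inequality for odd frequencies in the thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the epiperimetric inequality of Carducci and Velichkov for the thin obstacle Weiss energy at odd frequencies. It uses only a finite-dimensional projection, the ordinary spherical harmonics and the trace inequality. It also shows that the two closeness assumptions of the original theorem can be dropped: the inequality holds for every admissible trace.
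\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge1$, let $B_1$ be the unit ball of $\R^{n+1}$ and let $B_1':=B_1\cap\{x_{n+1}=0\}$. The thin obstacle problem with zero obstacle is
\begin{equation}\label{eq:top}
\begin{cases}
\Delta u=0 &\text{in } B_1\setminus (B_1'\cap\{u=0\}),\\
\Delta u\le 0 &\text{in } B_1,\\
u\ge 0 &\text{on } B_1',\\
u(x',x_{n+1})=u(x',-x_{n+1}) &\text{in } B_1.
\end{cases}
\end{equation}
We call a function in $H^1(B_1)$ or in $H^1(\partial B_1)$ \emph{admissible} if it is even in $x_{n+1}$ and its trace on $\{x_{n+1}=0\}$ is non-negative. The solutions of \eqref{eq:top} are the minimizers of the Dirichlet integral among admissible functions with given boundary values. Their blow-ups at a contact point are homogeneous, and the degree $\mu$ is called the frequency of the point. The corresponding Weiss energy is
\[
W_\mu(u):=\int_{B_1}|\nabla u|^2\,dx-\mu\int_{\partial B_1}u^2\,d\HH^n.
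\]
An epiperimetric inequality measures how much of this energy can be saved by replacing a $\mu$-homogeneous function with an admissible competitor. In this paper $\mu$ is an odd integer.

\subsection{Epiperimetric inequalities: state of the art}\label{sub:art}
The use of epiperimetric inequalities in obstacle problems goes back to Weiss \cite{wei99}. For \eqref{eq:top}, the results closest to ours are listed below.
\begin{itemize}
\item \emph{Frequency $3/2$.} The inequality was proved by contradiction in \cite{gps16,fs16}. Colombo, Spolaor and Velichkov \cite{csv20} then gave a direct proof, which needs no closeness to a blow-up.
\smallskip
\item \emph{Even frequencies.} A logarithmic inequality was proved in \cite{csv20}, also by a direct construction.
\smallskip
\item \emph{Odd frequencies.} Here the blow-up is unique by \cite{frs20}, and Savin and Yu \cite{sy23} obtained a power rate of convergence. The epiperimetric inequality is due to Carducci and Velichkov \cite{cv25}. It was extended to the fractional obstacle problem in \cite{cc24}, and a parabolic counterpart appears in \cite{cct26}. The case $\mu=3$ is used in \cite{kim26} to study generic regularity for the classical obstacle problem. A free boundary point of frequency $3$ was recently constructed in \cite{fer26}.
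\end{itemize}

Let us recall the hypotheses of \cite[Theorem 1.1]{cv25}. Denote by $\mathcal P_{2m+1}$ the cone of $(2m+1)$-homogeneous solutions of \eqref{eq:top} that vanish on $B_1'$. For $p\in\mathcal P_{2m+1}$, set $T[p](x'):=-\partial_{n+1}p(x',0^+)$. That theorem gives inequality \eqref{eq:epi} below for the admissible traces $c$ such that
\begin{equation}\label{eq:close}
\|c-p\|_{L^2(\partial B_1)}\le\eps
\end{equation}
and
\begin{equation}\label{eq:vanish}
c=0\quad\text{on }\{T[p]\ge\delta\}\cap\partial B_1',
\end{equation}
for some $p\in\mathcal P_{2m+1}$ with $\|p\|_{L^2(\partial B_1)}=1$, where $\eps,\delta>0$ are small constants depending on $n$ and $m$. A condition of the form \eqref{eq:vanish} is also assumed in \cite[Proposition 4.5]{cc24}.

\subsection{Main results}
We prove the following statement. It contains \cite[Theorem 1.1]{cv25}, with any choice of $\eps$ and $\delta$.

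\begin{theorem}[Epiperimetric inequality for all admissible traces]\label{thm:epi}
For all integers $n\ge1$ and $m\ge0$ there is $\kappa=\kappa(n,m)\in(0,1)$ with the following property. If $c\in H^1(\partial B_1)$ is admissible and $z(r,\theta):=r^{2m+1}c(\theta)$, then there is an admissible $\zeta\in H^1(B_1)$ such that $\zeta=c$ on $\partial B_1$ and
\begin{equation}\label{eq:epi}
W_{2m+1}(\zeta)\le(1-\kappa)W_{2m+1}(z).
\end{equation}
\end{theorem}

To our knowledge, \eqref{eq:epi} was not known for arbitrary admissible traces. In \cite[Section 4]{cv25}, a separate argument is needed to propagate \eqref{eq:close} and \eqref{eq:vanish} from one scale to the next. Theorem~\ref{thm:epi} applies directly at all scales, and gives the following.

\begin{corollary}[Decay of the energy and frequency gap]\label{cor:decay}
Let $\mu=2m+1$. There is $s=s(n,m)>0$ such that, for every solution $u$ of \eqref{eq:top}, the function
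\[
r\mapsto r^{-2s}\,W_\mu(u_r),\qquad\text{where}\quad u_r(x):=r^{-\mu}u(rx),
\]
is non-decreasing on $(0,1)$. In particular, no non-zero solution is homogeneous of a degree in $(\mu,\mu+s)$.
\end{corollary}

The gap itself is a result of Savin and Yu; see \cite[Theorem 1.4]{cv25} and the references there.

\subsection{Plan of the paper}
Our competitor has the same form as the one in \cite{cv25}, which follows the direct method of \cite{sv19,csv20}. One writes $c=P+\phi$, with $P=0$ on the equator, and raises the homogeneity of $\phi$. The resulting change of energy is computed in Section~\ref{sec:prelim}. This computation, including the cancellation of the mixed term, comes from \cite{csv20,cv25}.

The difficulty is to choose $P$ with non-positive energy so that $\phi$ has a spectral gap. In \cite{cv25} this is done with the Dirichlet eigenfunctions of the sphere slit along the set in \eqref{eq:vanish}. Their behavior as $\delta\to0$ is obtained from $\Gamma$-convergence and the convergence of the resolvents, and they are matched with the eigenfunctions of the half-sphere by the implicit function theorem.

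Section~\ref{sec:epi} replaces this analysis with two short lemmas, which are the new part of the proof. In Lemma~\ref{lem:dec}, a projection with weight $|x_{n+1}|$ removes from $c$ all ordinary spherical harmonics of degree at most $2m$. The only remaining obstruction to a spectral gap is the harmonic of degree $2m+1$. It changes sign under $x\mapsto-x$, so the one-sided constraint on the equator bounds it from both sides in terms of the higher modes (Lemma~\ref{lem:gap}). Two earlier ideas are related to this step. The constraint is used in \cite{csv20} to bound the negative part of the lower modes by the higher ones, and parity is the reason why singular points have even frequency \cite{gp09}.

Corollary~\ref{cor:decay} is proved in Section~\ref{sec:decay}.

\subsection{Notations}
We use polar coordinates $x=r\theta$ and denote the equator by $\partial B_1':=\partial B_1\cap\{x_{n+1}=0\}$. It carries the measure $\HH^{n-1}$, and values on it are understood as traces. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\partial B_1)$. An \emph{even} function is one that is even in $x_{n+1}$. Throughout,
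\[
\mu:=2m+1,\qquad N:=n+2\mu-1,\qquad \lambda(j):=j(j+n-1),
\]
and $C$ denotes constants that depend only on $n$ and $m$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spherical harmonics}
We need the following classical facts (see for instance \cite[Chapter IV]{sw71}). Every $f\in L^2(\partial B_1)$ has an orthogonal expansion $f=\sum_{j\ge0}f_j$, where $f_j$ is the restriction of a $j$-homogeneous harmonic polynomial and $-\Delta_{\mathbb S^n}f_j=\lambda(j)f_j$. If $f$ is even, so is each $f_j$. The finite-dimensional space
\[
V_k:=\{\text{restrictions to $\partial B_1$ of polynomials of degree at most $k$}\}
\]
consists exactly of the functions $f$ with $f_j=0$ for all $j>k$.

For $f,g\in H^1(\partial B_1)$ we set
\[
Q(f,g):=\int_{\partial B_1}\big(\nabla_\theta f\cdot\nabla_\theta g-\lambda(\mu)fg\big)\,d\HH^n
\]
and $Q(f):=Q(f,f)$, so that
\begin{equation}\label{eq:Q}
Q(f)=\sum_{j\ge0}\big(\lambda(j)-\lambda(\mu)\big)\|f_j\|^2.
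\end{equation}

\subsection{Raising the homogeneity}
The next identity combines the energy computations of \cite[Section 3]{cv25}. We prove it directly.

\begin{lemma}\label{lem:energy}
Let $P,\phi\in H^1(\partial B_1)$, $s>0$ and $\kappa:=s/(N+s)$. Then
\begin{equation}\label{eq:energy}
W_\mu(r^\mu P+r^{\mu+s}\phi)-(1-\kappa)W_\mu(r^\mu P+r^\mu\phi)
=\kappa\left(\frac{Q(P)}{N}+\frac{s(N+s)\|\phi\|^2-Q(\phi)}{N+2s}\right).
\end{equation}
\end{lemma}

\begin{proof}
For $f,g\in H^1(\partial B_1)$ and $a,b\ge1$, the functions $r^af$ and $r^bg$ are in $H^1(B_1)$, and
$\nabla(r^af)\cdot\nabla(r^bg)=r^{a+b-2}(abfg+\nabla_\theta f\cdot\nabla_\theta g)$. Integrating in polar coordinates gives
\[
\int_{B_1}\nabla(r^af)\cdot\nabla(r^bg)\,dx-\mu\langle f,g\rangle
=\frac{Q(f,g)+(a-\mu)(b-\mu)\langle f,g\rangle}{n+a+b-1}.
\]
Since $1-\kappa=N/(N+s)$, it follows that
\begin{align*}
W_\mu(r^\mu P+r^{\mu+s}\phi)&=\frac{Q(P)}{N}+\frac{2Q(P,\phi)}{N+s}+\frac{Q(\phi)+s^2\|\phi\|^2}{N+2s},\\
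(1-\kappa)W_\mu(r^\mu P+r^{\mu}\phi)&=\frac{Q(P)+2Q(P,\phi)+Q(\phi)}{N+s}.
\end{align*}
The difference of these two lines is \eqref{eq:energy}.
\end{proof}

\section{Epiperimetric inequality for \texorpdfstring{$W_{2m+1}$}{W(2m+1)}}\label{sec:epi}

By \eqref{eq:energy}, we have to split $c$ into a part on which $Q$ is non-positive and a part on which $Q$ controls the $L^2$ norm.

\subsection{Decomposition of the trace}

\begin{lemma}\label{lem:dec}
For every even $c\in H^1(\partial B_1)$ there is an even $P\in H^1(\partial B_1)$ such that
\[
P=0\ \text{ on }\partial B_1',\qquad c-P\perp V_{\mu-1}\ \text{ in }L^2(\partial B_1),\qquad Q(P)\le0.
\]
\end{lemma}

\begin{proof}
The form $(q,v)\mapsto\langle|x_{n+1}|q,v\rangle$ is a scalar product on $V_{\mu-1}$. Hence there is a unique $q\in V_{\mu-1}$ such that
\[
\langle|x_{n+1}|q,v\rangle=\langle c,v\rangle\quad\text{for every } v\in V_{\mu-1}.
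\]
By uniqueness, $q$ is even. Thus $P:=|x_{n+1}|q$ is even and Lipschitz, and it has the first two properties. On each half-sphere $P$ agrees up to sign with $x_{n+1}q\in V_\mu$. Therefore $Q(P)=Q(x_{n+1}q)\le0$, by \eqref{eq:Q}.
\end{proof}

\subsection{Control of the mode of degree \texorpdfstring{$2m+1$}{2m+1}}
This is the only step that uses that $\mu$ is odd.

\begin{lemma}\label{lem:gap}
There is $\gamma=\gamma(n,m)>0$ such that every admissible $\phi\in H^1(\partial B_1)$ with $\phi\perp V_{\mu-1}$ satisfies
\[
Q(\phi)\ge\gamma\|\phi\|^2.
\]
\end{lemma}

\begin{proof}
Write $\phi=h+\psi$, where $h:=\phi_\mu$ and $\psi:=\sum_{j>\mu}\phi_j$. By \eqref{eq:Q},
\begin{equation}\label{eq:psi}
\|\psi\|^2_{H^1(\partial B_1)}=\sum_{j>\mu}\big(1+\lambda(j)\big)\|\phi_j\|^2
\le\frac{1+\lambda(\mu+1)}{\lambda(\mu+1)-\lambda(\mu)}\,Q(\phi).
\end{equation}
We have $h+\psi\ge0$ on the equator, and $h(-\theta)=-h(\theta)$ because $\mu$ is odd. Using the inequality at both $\theta$ and $-\theta$, we get
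\begin{equation}\label{eq:twosided}
-\psi(\theta)\le h(\theta)\le\psi(-\theta)\quad\text{for a.e. }\theta\in\partial B_1'.
\end{equation}

An even harmonic polynomial that vanishes on $\{x_{n+1}=0\}$ has zero Cauchy data there, so it is zero. Hence $\|\cdot\|_{L^2(\partial B_1')}$ is a norm on the finite-dimensional space of even $\mu$-homogeneous harmonic polynomials, to which $h$ belongs. The equivalence of norms on this space, \eqref{eq:twosided} and the trace inequality give, in this order,
\[
\|h\|\le C\|h\|_{L^2(\partial B_1')}\le C\|\psi\|_{L^2(\partial B_1')}\le C\|\psi\|_{H^1(\partial B_1)}.
\]
By \eqref{eq:psi}, we conclude that $\|\phi\|^2=\|h\|^2+\|\psi\|^2\le CQ(\phi)$.
\end{proof}

\subsection{The competitor}

\begin{proof}[Proof of Theorem~\ref{thm:epi}]
Let $\gamma$ be the constant of Lemma~\ref{lem:gap}. Define $s>0$ and $\kappa\in(0,1)$, which depend only on $n$ and $m$, by
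\begin{equation}\label{eq:s}
s(N+s)=\gamma,\qquad \kappa:=\frac{s}{N+s}.
\end{equation}
Take $P$ from Lemma~\ref{lem:dec}, and set $\phi:=c-P$ and
\[
\zeta(r,\theta):=r^\mu P(\theta)+r^{\mu+s}\phi(\theta).
\]
Then $\zeta\in H^1(B_1)$ is even and equals $c$ on $\partial B_1$. Since $P$ vanishes on the equator, we have $\phi=c\ge0$ on $\partial B_1'$ and $\zeta=r^{\mu+s}c\ge0$ on $B_1'$. So $\phi$ and $\zeta$ are admissible.

Lemma~\ref{lem:dec} gives $Q(P)\le0$ and $\phi\perp V_{\mu-1}$, and then Lemma~\ref{lem:gap} gives $Q(\phi)\ge s(N+s)\|\phi\|^2$. Hence the right-hand side of \eqref{eq:energy} is non-positive, which is \eqref{eq:epi}.
\end{proof}

\begin{remark}[The value of $\kappa$ under assumption \eqref{eq:vanish}]
The statement of \cite[Theorem 1.1]{cv25} leaves $\kappa$ unspecified, but its proof gives $\kappa=s/(N+s)$ with $s=1/2$, for a non-explicit $\delta$. This value plays no role above. For completeness, we show that \eqref{eq:energy} yields any $s\in(0,1)$ if \eqref{eq:vanish} is assumed with $\delta=\delta(n,m,s)$ small.

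Let $P$ now be the $L^2(\partial B_1)$-orthogonal projection of $c$ onto $|x_{n+1}|V_{\mu-1}$. As before, $P$ is even, vanishes on the equator and has $Q(P)\le0$. So it suffices to show that $\phi:=c-P$ satisfies $Q(\phi)\ge s(N+s)\|\phi\|^2$. Suppose that this fails along sequences $\delta_k\to0$, $p_k$ and $\phi^k$, normalized by $\|\phi^k\|=1$. Along a subsequence, $p_k\to p\neq0$ in the closed finite-dimensional cone $\mathcal P_{2m+1}$, and $\phi^k\to\phi^\infty$ weakly in $H^1(\partial B_1)$ and strongly in $L^2(\partial B_1)$ and $L^2(\partial B_1')$. Thus $\|\phi^\infty\|=1$ and $Q(\phi^\infty)\le s(N+s)<N+1$. The homogeneous polynomial $T[p]$ is non-negative and non-zero, hence positive a.e.\ on $\partial B_1'$. By \eqref{eq:vanish}, $\phi^\infty=0$ on $\partial B_1'$. Therefore $f:=\operatorname{sign}(x_{n+1})\phi^\infty$ is in $H^1(\partial B_1)$. It is odd in $x_{n+1}$ and orthogonal to $x_{n+1}V_{\mu-1}$, so it is orthogonal to $V_\mu$. Now \eqref{eq:Q} gives $Q(\phi^\infty)=Q(f)\ge\lambda(\mu+1)-\lambda(\mu)=N+1$, a contradiction.
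\end{remark}

\section{Decay of the energy and frequency gap}\label{sec:decay}

The argument in this section is the standard one of \cite{wei99}. Let $u$ solve \eqref{eq:top}, and let $z_r$ be the $\mu$-homogeneous extension of $u_r|_{\partial B_1}$. We use the two forms of Weiss' monotonicity formula (see \cite{gp09,csv20}): the function $r\mapsto W_\mu(u_r)$ is locally absolutely continuous in $(0,1)$ and, for a.e.\ $r$,
\begin{equation}\label{eq:weiss}
r\frac{d}{dr}W_\mu(u_r)=N\big(W_\mu(z_r)-W_\mu(u_r)\big)+D(r)=2D(r),
\end{equation}
where $D(r):=\|x\cdot\nabla u_r-\mu u_r\|^2$.

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
Let $s$ be as in \eqref{eq:s}. The minimality of $u_r$ and Theorem~\ref{thm:epi} give $(N+s)W_\mu(u_r)\le NW_\mu(z_r)$ for a.e.\ $r$. Eliminating $D(r)$ from \eqref{eq:weiss}, we obtain
\[
r\frac{d}{dr}W_\mu(u_r)=2N\big(W_\mu(z_r)-W_\mu(u_r)\big)\ge2s\,W_\mu(u_r),
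\]
which proves the monotonicity.

Now let $u\neq0$ be a $(\mu+t)$-homogeneous solution, with $t>0$. Since $u\Delta u=0$, an integration by parts gives $W_\mu(u_r)=t\,r^{2t}\|u\|^2$. So $r^{2(t-s)}$ is non-decreasing, that is, $t\ge s$.
\end{proof}

\end{document}
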